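\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hp}[theorem]{Hypotheses}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\mathrm{Lip}_D}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\ddm}[1]{\frac{\delta^2 #1}{\delta m^2}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wk}[1]{[\![#1]\!]}

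\title{The Master Equation with Absorption and Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of a classical solution to the second order Master Equation of a monotone Mean Field Game whose players share a common noise and are removed at the boundary of a bounded domain. The domain needs only an exterior ball condition, and the running cost may depend on the surviving mass. We also show that the $N$-player Nash system is uniquely solvable for large $N$ and converges at the rate $1/N$.
\end{abstract}

\section{Introduction}

Mean Field Games (MFG), which originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria among a continuum of identical players. Each player chooses the drift $b$ in
\begin{equation}\label{sde}
dX_t=b_t\,dt+\sigma(X_t)\,dB_t+\sqrt{2\beta}\,dW_t,\qquad \sigma=\sqrt{2a},\quad \beta\ge0.
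\end{equation}
The Brownian motion $B$ is private, while $W$, the \emph{common noise}, acts on everybody. At equilibrium, the value function $u$ and the distribution $m$ of the players solve the \emph{MFG system}
\begin{equation}\label{spde}
\begin{cases}
du=\big[-\tr((a+\beta I)D^2u)+H(t,x,Du)-F(t,x,m)-\sqrt{2\beta}\operatorname{div}z\big]dt+z\cdot dW,\\
dm=\big[\sum_{i,j}\partial^2_{ij}(a_{ij}m)+\beta\Delta m+\operatorname{div}(mH_p(t,x,Du))\big]dt-\sqrt{2\beta}\operatorname{div}(m\,dW),\\
m_{t_0}=m_0,\qquad u_T=G(\cdot,m_T).
\end{cases}
\end{equation}
The function $U(t_0,x,m_0)=u_{t_0}(x)$ is expected to solve Lions' \emph{Master Equation}. On the torus, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved this for monotone costs and used $U$ to settle the \emph{convergence problem}, that is, to pass to the limit in the $N$-player game. For the whole space see \cite{CCD,MZ,JM}.

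In a bounded domain $\Omega\subset\R^n$, the Master Equation has been studied for three types of boundary behavior.
\begin{itemize}
\item[(i)] \emph{Invariance.} The players never reach $\partial\Omega$. Well-posedness and convergence are due to Zitridis \cite{Zit}.
\item[(ii)] \emph{Reflection.} This gives Neumann conditions. Both questions were answered by Ricciardi \cite{R1,R2} for $\beta=0$.
\item[(iii)] \emph{Absorption.} A player who reaches $\partial\Omega$ leaves the game. Di Persio, Garbelli and Ricciardi \cite{DGR} obtained well-posedness for $\beta=0$.
\end{itemize}

We treat the third case for every $\beta\ge0$. Then $u$ and $m$ vanish on $\partial\Omega$, and $m$ belongs to the set $\cP$ of sub-probability measures on $\Omega$. The Master Equation is
\begin{equation}\label{master}
\begin{cases}
\displaystyle-\partial_tU-\cL U+H(t,x,D_xU)+\int_\Omega D_mU(t,x,m,y)\cdot H_p(t,y,D_xU(t,y,m))\,m(dy)=F(t,x,m),\\[1mm]
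U(T,x,m)=G(x,m),\\[1mm]
U(t,x,m)=0\ \text{ for }x\in\partial\Omega,\qquad \dm U(t,x,m,y)=0\ \text{ for }y\in\partial\Omega,
\end{cases}
\end{equation}
where
\begin{align*}
\cL U={}&\tr\big((a(x)+\beta I)D_x^2U\big)+\int_\Omega\tr\big((a(y)+\beta I)D_yD_mU\big)\,m(dy)\\
&+2\beta\int_\Omega\tr(D_xD_mU)\,m(dy)+\beta\int_\Omega\!\int_\Omega\tr(D^2_{mm}U)\,m(dy)\,m(dz).
\end{align*}

Equilibria with absorption, and the approximate Nash equilibria they induce, were constructed in \cite{CF,CGL}. Burzoni and Campi \cite{BC} added a common noise and obtained weak equilibria, which need not be adapted to $W$. Graber and Sircar \cite{GS} solved the Master Equation of a Cournot model on the half-line, without common noise. For the cooperative problem with $\beta=0$, Cardaliaguet, Jackson and Souganidis \cite{CJS} proved that the value functions converge, without a rate. The convergence problem for the game is announced in \cite{DGR} as future work. We know of no solution to it, and of no well-posedness result for \eqref{master} with $\beta>0$.

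Our results, Theorems \ref{main} and \ref{conv}, extend \cite{DGR} in three directions.
\begin{enumerate}
\item Equation \eqref{master} has a unique classical solution for every $\beta\ge0$ and every horizon $T$.
\item The hypotheses are weaker, also for $\beta=0$. In \cite{DGR}, the boundary and $G$ are of class $C^{2+\alpha}$, and $\dm F,\dm G$ are $C^{2+\alpha}$ in $y$ and vanish for $y\in\partial\Omega$. We need an exterior ball condition, a Lipschitz $G$, and H\"older continuity in $y$. We put no boundary condition on $\dm F$ or $\dm G$, so $F$ may depend on the mass $m(\Omega)$ of the remaining players.
\item For large $N$ the Nash system with absorption has a unique solution, and this solution is uniformly within $C/N$ of $U$. The Hamiltonian may grow quadratically.
\end{enumerate}

The notion of solution calls for a comment. In \cite{DGR}, $\dm U$ is $C^{2+\alpha}$ up to the boundary. This is false for every $\beta>0$, even for analytic data that meet all the conditions of that paper (Proposition \ref{example}). Our solutions are twice differentiable inside $\Omega$, with second derivatives that may blow up at a controlled rate. As in \cite{GS}, the equation is then required at those $m$ which integrate a negative power of the distance to $\partial\Omega$. This class contains all empirical measures. In the setting of \cite{DGR} the equation holds at every $m$ (Remark \ref{nonoise}).

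The main obstacle is the following. The usual way to remove the common noise is to translate space by $\sqrt{2\beta}W$, but this makes the boundary Brownian. Solutions of parabolic equations have little regularity at such a boundary \cite{Kry03,Led}, and the global Schauder estimates of \cite{CDLL,DGR} are lost. We use only interior estimates, path by path, and we control the boundary through the survival probability averaged over $W$. This gives a Lipschitz estimate in the mean for the Fokker--Planck equation (Proposition \ref{fp}). Combined with monotonicity it yields a $C^{1/2}$ stability bound, which a scaling argument improves to a Lipschitz bound. For the regularity in $y$, we regard a mass added at $y$ as a perturbation of the costs of the other players.

The general plan (characteristics, linearization, projection on empirical measures) is that of \cite{CDLL}, and continuation in time through a Lipschitz bound on $U$ is as in \cite{CCD}. The use of Girsanov's theorem and of total variation follows \cite{CL,Lac}. Other borrowed arguments are credited where they occur.

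Section \ref{s2} contains the hypotheses and the main results. In Section \ref{s3} we prove well-posedness, assuming that $U$ is well defined and regular. Section \ref{s4} constructs $U$, and Section \ref{s5} proves its regularity. Section \ref{s6} treats the Nash system.

\section{Notation and assumptions}\label{s2}

Let $T>0$ and let $\Omega\subset\R^n$ be bounded and open. We set
\[
d(x)=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad r_x=r(t,x)=\min\{d(x),\sqrt{T-t}\}.
\]
\emph{Every function on $\Omega$ is extended by zero outside $\Omega$}, including negative powers of $d$ and $r$. Constants $c,C>0$ depend on the data and on the bounds named in each statement.

\subsection{H\"older spaces}

We write $C^\alpha$ for the bounded, uniformly $\alpha$-H\"older functions on $\Omega$. For $0<\gamma\le1$, $C^\gamma_D$ consists of the functions whose zero extension is $\gamma$-H\"older on $\R^n$, normed by the seminorm $[\,\cdot\,]_\gamma$. For $\gamma=1$ we call this space $\Lip$. Given $\phi\in C^\gamma_D$, mollify it at scale $\ell$ and move the resulting values towards $0$ by at most $\ell^\gamma[\phi]_\gamma$. This gives $\phi_\ell\in\Lip$ with
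\begin{equation}\label{split}
[\phi_\ell]_1\le C\ell^{\gamma-1}[\phi]_\gamma,\qquad\|\phi-\phi_\ell\|_\infty\le C\ell^\gamma[\phi]_\gamma .
\end{equation}
Interior regularity is measured by the scaled quantities
\begin{gather*}
|\phi|_{\kappa;x,r}=\|\phi(x+r\,\cdot)-\phi(x)\|_{C^\kappa(B_{1/4})},\qquad
\osc_{x,r}\phi=\inf_{c\in\R}\sup_{z\in\R^n}\frac{|\phi(z)-c|}{1+|z-x|/r},\\
\|f\|_{(\alpha)}=\|f\|_\infty+\sup_{t<T,\ x\in\Omega}|f(t,\cdot)|_{\alpha;x,r(t,x)}.
\end{gather*}
For $2<\kappa<3$ we use two classical consequences of the description of H\"older spaces by differences \cite[\S2.5]{Tri}.
\begin{itemize}
\item[(Z)] If $\phi$ is continuous on a ball, $|\phi|\le1$, and its third differences satisfy $|\Delta^3_h\phi|\le|h|^\kappa$ for $|h|\le h_0$, then $\|\phi\|_{C^\kappa}\le C$ on each smaller ball.
\item[(B)] If $\phi(x,y)$, defined on a product of balls, has $C^\kappa$ norm at most $1$ in each variable when the other is fixed, then its joint $C^\kappa$ norm is at most $C$ on each product of smaller balls.
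\end{itemize}

\subsection{Subprobability measures and derivatives}

Let $\mathcal M\supset\cP$ be the space of finite signed measures on $\Omega$, with the total variation norm $\|\cdot\|$, and let $\langle\mu,\phi\rangle=\int\phi\,d\mu$. The norms dual to $C^\alpha$ and $C^\gamma_D$ are $\|\cdot\|_{-\alpha}$ and $\|\cdot\|_{-\gamma,D}$. By \eqref{split},
\begin{equation}\label{interp}
\|\mu\|_{-\gamma,D}\le C\|\mu\|^{1-\gamma}\|\mu\|_{-1,D}^\gamma .
\end{equation}
\emph{Continuity} in $m$ refers to narrow convergence, tested on $C_b(\Omega)$. \emph{Lipschitz continuity} in $m$ refers to $\|\cdot\|$.

The derivative of $\Phi:\cP\to\R$ is a bounded continuous function $\dm\Phi(m,y)$ such that
\[
\Phi(m_2)-\Phi(m_1)=\int_0^1\Big\langle m_2-m_1,\dm\Phi\big(m_1+\theta(m_2-m_1),\cdot\big)\Big\rangle d\theta .
\]
Iterating gives $\ddm\Phi(m,y,z)$. We put $D_m\Phi=D_y\dm\Phi$ and $D^2_{mm}\Phi=D_yD_z\ddm\Phi$.

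For a Banach space $E$, we write $\Phi\in C^{k,1}(\cP;E)$ if there are $j$-linear maps $\Phi^{(j)}(m):\mathcal M^j\to E$, $0\le j\le k$, bounded and Lipschitz in $m$, such that $\Phi^{(0)}=\Phi$ and
\[
\Phi^{(j)}(m_2)-\Phi^{(j)}(m_1)-\Phi^{(j+1)}(m_1)[m_2-m_1]=O(\|m_2-m_1\|^2),\qquad j<k.
\]
The same definition applies on any convex subset of a Banach space, and the chain rule holds. If $k\ge1$, then uniformly in $m,\nu\in\cP$,
\begin{equation}\label{quot}
\Phi'(m)[\nu]=\eps^{-1}\big(\Phi((1-\eps)m+\eps\nu)-\Phi((1-\eps)m)\big)+O(\eps).
\end{equation}
Suppose that $\Phi$ is also real valued and continuous, possibly jointly with some parameters. By \eqref{quot}, $\Phi'(m)[\nu]$ is then jointly continuous. Since finitely supported measures are narrowly dense, $\dm\Phi$ exists and equals $\Phi'(m)[\delta_y]$. Likewise, if $k=2$, then $\ddm\Phi$ exists, is jointly continuous, and is symmetric in $(y,z)$.

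\subsection{Assumptions and main results}

\begin{hp}\label{hyp}
Let $0<\alpha\le\frac12$ and $k\in\{1,2\}$, with $k=2$ if $\beta>0$.
\begin{itemize}
\item[(i)] $\Omega$ satisfies a uniform exterior ball condition. The symmetric matrix $a$ is bounded and Lipschitz on $\R^n$, and $a\ge\lambda I$ for some $\lambda>0$.
\item[(ii)] $H$ and its $p$-derivatives up to order four are continuous on $[0,T]\times\overline\Omega\times\R^n$ and locally uniformly $\alpha$-H\"older in $x$. Moreover $0<H_{pp}\le CI$.
\item[(iii)] $F$ and $G$ are continuous and monotone: $\langle m_1-m_2,F(t,\cdot,m_1)-F(t,\cdot,m_2)\rangle\ge0$, and likewise for $G$.
\item[(iv)] The map $m\mapsto F(t,\cdot,m)$ is in $C^{k,1}(\cP;C^\alpha)$ uniformly in $t$, and $m\mapsto G(\cdot,m)$ is in $C^{k,1}(\cP;\Lip)$.
\item[(v)] The maps $m\mapsto\dm F(t,x,m,\cdot)$ and $m\mapsto\dm G(x,m,\cdot)$ are bounded and Lipschitz with values in $C^\alpha$, uniformly in $(t,x)$.
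\end{itemize}
\end{hp}

The hypotheses of \cite{DGR} imply these, with $\beta=0$ and $k=1$. Every bounded convex domain is allowed, and so is $F=f(m(\Omega))$ with $f$ smooth and nondecreasing. Two further conditions imposed in \cite{DGR} hold automatically.

\begin{lemma}\label{psd}
For $\rho\in\mathcal M$ we have $\langle\rho,F'(t,\cdot,m)[\rho]\rangle\ge0$ and $\langle\rho,G'(\cdot,m)[\rho]\rangle\ge0$. Moreover, (v) holds for $G$ with $C^\alpha_D$ in place of $C^\alpha$.
\end{lemma}

\begin{proof}
For $\|\rho\|\le1$, apply (iii) to $(1-\eps)m+\eps\rho^\pm$, divide by $\eps^2$ and let $\eps\to0$. Next let $g(x,y)=\dm G(x,m,y)$. By (iv), $|g(y,x)|\le Cd(y)$. Taking $\rho$ in the span of $\delta_x,\delta_y$ gives
\[
|g(x,y)+g(y,x)|^2\le4g(x,x)g(y,y)\le Cd(y).
\]
Hence $g(x,y)\to0$ as $y\to\partial\Omega$.
\end{proof}

\begin{definition}\label{classical}
Let $0<\gamma\le1$. A continuous function $V$ on $[0,T]\times\overline\Omega\times\cP$ is \emph{$\gamma$-regular} if the following hold.
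\begin{itemize}
\item[(a)] The map $m\mapsto V(t,\cdot,m)$ is bounded and Lipschitz with values in $\Lip$, uniformly in $t$.
\item[(b)] $V$ has bounded, jointly continuous derivatives in $m$ up to order $k$, and $|\dm V|\le Cd(y)^\gamma$.
\item[(c)] For $t<T$ and inside $\Omega$, $V$ is $C^2$ in $x$, $\dm V$ is $C^2$ in $(x,y)$ and, if $k=2$, $\ddm V$ is $C^2$ in $(y,z)$. These derivatives are jointly continuous in all variables, and
\begin{gather*}
|D_mV|\le Cr_y^{\gamma-1},\qquad|D_x^2V|\le Cr_x^{\gamma-2},\qquad|D_yD_mV|\le Cr_y^{\gamma-2},\\
|D_xD_mV|\le C(r_x^{\gamma-2}+r_y^{\gamma-2}),\qquad|D^2_{mm}V|\le C(r_y^{\gamma-2}+r_z^{\gamma-2})\ \text{ if }k=2.
\end{gather*}
\end{itemize}
A \emph{classical solution} of \eqref{master} is a function $V$ which is $\gamma$-regular for some $\gamma$, equals $G$ at $t=T$, and has the following property. Whenever $x\in\Omega$ and $\langle m,d^{\gamma-2}\rangle<\infty$, the function $V(\cdot,x,m)$ is $C^1$ on $[0,T)$ and the equation holds pointwise.
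\end{definition}

The two boundary conditions of \eqref{master} are contained in (a) and (b).

\begin{theorem}\label{main}
Under Hypotheses \ref{hyp}, the Master Equation \eqref{master} has a unique classical solution $U$. It is $\alpha$-regular, and $U(t)\in C^{k,1}(\cP;\Lip)$ uniformly in $t$.
\end{theorem}

For $\mathbf x\in\overline\Omega^N$, let $I=\{j:x_j\in\Omega\}$ be the set of active players, and let $m^{i}_{\mathbf x}=\frac1{N-1}\sum_{j\in I\setminus\{i\}}\delta_{x_j}$. With $D_j=D_{x_j}$, put
\[
L_I=\sum_{j\in I}\tr(a(x_j)D_j^2)+\beta\sum_{j,l\in I}\tr(D_jD_l).
\]
The \emph{Nash system} requires $v^i=0$ for $i\notin I$ and, for $i\in I$,
\begin{equation}\label{nash}
\begin{cases}
\displaystyle-\partial_tv^i-L_Iv^i+H(t,x_i,D_iv^i)+\sum_{j\in I\setminus\{i\}}H_p(t,x_j,D_jv^j)\cdot D_jv^i=F(t,x_i,m^i_{\mathbf x}),\\
v^i(T,\mathbf x)=G(x_i,m^i_{\mathbf x}).
\end{cases}
\end{equation}
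A solution is continuous on $[0,T]\times\overline\Omega^N$. For each $I$ it is a $C^{1,2}$ function of $(t,(x_j)_{j\in I})$ on the \emph{stratum} $[0,T)\times\Omega^I$. Thus the games with fewer players provide the boundary values, as in \cite{CJS}.

\begin{theorem}\label{conv}
Assume Hypotheses \ref{hyp} with $k=2$ and any $\beta\ge0$. There are $N_0$ and $C$ such that, for $N\ge N_0$, system \eqref{nash} has a unique solution, and
\[
\max_i\ \sup_{[0,T]\times\overline\Omega^N}|v^i(t,\mathbf x)-U(t,x_i,m^i_{\mathbf x})|\le\frac CN .
\]
\end{theorem}

\section{Well-posedness of the Master Equation}\label{s3}

We first give a meaning to \eqref{spde}. Let $\omega\in C([0,\infty);\R^n)$ denote the path of $\sqrt{2\beta}W$. The conditional expectation $\E_t$ is defined for \emph{every} $\omega$, by keeping the path up to time $t$ and averaging over its later increments. A \emph{field} is a Borel function $f_t(x,\omega)$ which depends on $\omega$ only through $\omega|_{[0,t]}$. Norms of fields include a supremum over all $\omega$, except under an expectation.

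Fix $\omega$ and a bounded vector field $b$. Let $Q^b_{t,x}$ be the expectation for the weak solution of
\[
dX_s=b_s(X_s,\omega)\,ds+\sigma(X_s)\,dB_s+d\omega_s,\qquad X_t=x,
\]
\emph{stopped} at its exit time $\tau$ from $\Omega$. It is obtained by Girsanov's theorem from the strong solution with $b=0$, and it is Borel in $(t,x,\omega)$. Under $E^b_{t,x}:=\E_tQ^b_{t,x}$, the process solves \eqref{sde} with $B$ and $W$ independent. We omit the index $b$ when $b=0$, and set
\[
P^b_{t,s}\phi(x)=Q^b_{t,x}\phi(X_s),\qquad
\cS(f,g)_t(x)=E_{t,x}\Big[g(X_T,\omega)+\int_t^Tf_s(X_s,\omega)\,ds\Big].
\]
Since functions vanish outside $\Omega$, the $P^b_{t,s}$ are random sub-Markov kernels on $\Omega$. The measure $\mu P^b_{t,s}$ is the solution of the Fokker--Planck equation with absorption, and $\cS(f,g)$ is that of the linear backward equation.

\begin{definition}
A solution of the MFG system from $(t_0,m_0)$ is a pair $(u,m)$ on $[t_0,T]$, where the field $u$ is $C^1$ in $x\in\Omega$ for $t<T$, $Du$ is bounded, and
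\begin{equation}\label{mfg}
u=\cS\big(F(\cdot,m)-H(\cdot,Du),\,G(\cdot,m_T)\big),\qquad m_s=m_0P^b_{t_0,s},\qquad b=-H_p(\cdot,Du).
\end{equation}
\end{definition}

Proposition \ref{system} will show that the solution exists and is unique, that $U(t_0,x,m_0):=u_{t_0}(x)$ is deterministic, and that
\begin{equation}\label{flow}
u_s(x,\omega)=U(s,x,m_s(\omega)).
\end{equation}
The singular weights of Definition \ref{classical} are controlled by the next lemma.

\begin{lemma}\label{exit}
Let $X$ solve \eqref{sde} from $(t,x)$ with a progressively measurable drift $|b|\le R$, stopped at $\tau$. For $t<s\le T$, $0<\gamma\le1$ and $\eps>0$,
\begin{gather}
\Pr(\tau>s)\le\frac{Cd(x)}{\sqrt{s-t}},\qquad E\,d(X_s)\le Cd(x),\label{surv}\\
E\int_t^Tr(q,X_q)^{\gamma-2}1_{\{r(q,X_q)\le\eps\}}dq\le C\eps^\gamma,\qquad E\int_t^sr(q,X_q)^{\gamma-2}dq\le C(s-t)^{\gamma/2}.\label{occ}
\end{gather}
\end{lemma}

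\begin{proof}
Let $Y$ be the distance from $X$ to an exterior ball touching $\partial\Omega$ at a point nearest to $x$. Then $Y_t=d(x)$ and $Y\ge d(X)$. Before $\tau$, $Y$ has bounded drift, and its diffusion coefficient is bounded above and away from zero. For large $A$, the process $Z=1-e^{-AY}$ is therefore a supermartingale comparable with $Y$. This gives the bound on $E\,d(X_s)$.

Let $\ell=c\sqrt{s-t}$ with $c$ small. We may assume $Z_t<\ell$. Let $S$ be the minimum of $\tau$, $s$ and the hitting time of $\ell$ by $Z$. Before $S$, the drift of $Z^2$ is bounded below by a positive constant. Hence $E(S-t)\le CEZ_S^2\le C\ell Z_t$, and
\[
\Pr(\tau>s)\le Z_t/\ell+C\ell Z_t/(s-t).
\]
This proves \eqref{surv}.

By \eqref{surv}, from any stopping time at which $r\le\eps$, the process reaches $\tau\wedge T$ within time $C\eps^2$ with conditional probability at least $\frac12$. The expected time spent in $\{0<r\le\eps\}$ is thus at most $C\eps^2$. Summing over dyadic layers gives the first bound in \eqref{occ}. The second follows by taking $\eps=\sqrt{s-t}$.
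\end{proof}

\begin{lemma}\label{ito}
Let $V$ be $\gamma$-regular, and either independent of time or a classical solution with exponent $\gamma$. Let $b$ be a bounded field, $m\in\cP$ and $m_q=mP^b_{t,q}$. For $t\le s\le T$,
\[
E_{t,x}V(s,X_s,m_s)=V(t,x,m)+E_{t,x}\int_t^s\big(\partial_tV+\cL V+\langle m_q,b_q\cdot D_mV\rangle\big)(q,X_q,m_q)\,dq .
\]
\end{lemma}

\begin{proof}
By \eqref{occ}, the integrand is defined almost everywhere and is integrable. By Definition \ref{classical}(b), removing mass from $\{d\le\eps\}$ changes $V$ by $O(\eps^\gamma)$. So $V$ is continuous also for vague convergence of $m$.

\emph{The case $k=2$.} The function $V^J(q,x,\mathbf y)=V(q,x,\frac1J\sum_{j\le J}1_\Omega(y_j)\delta_{y_j})$ is continuous on $[0,T]\times\overline\Omega^{J+1}$. It is $C^{1,2}$ on each stratum, where the definition of the derivatives in $m$ gives
\begin{equation}\label{proj}
D_{y_j}V^J=\frac1JD_mV(y_j),\qquad D_{y_j}D_{y_l}V^J=\frac{1_{j=l}}JD_yD_mV(y_j)+\frac1{J^2}D^2_{mm}V(y_j,y_l).
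\end{equation}
Given $\omega$, let $Y^1,\dots,Y^J$ be independent particles with drift $b$, independent of $X$. They have initial law $m$, the missing mass being placed on $\partial\Omega$. Apply It\^o's formula to $V^J(q,X_q,\mathbf Y_q)$ between consecutive exit times. The localization inside each stratum can be removed, because $V^J$ is continuous and \eqref{occ} controls the drift and the quadratic variation. We obtain the asserted identity for the empirical measures $m^J_q$, with the extra integrand $J^{-2}\sum_j\tr(a(Y^j)D^2_{mm}V(Y^j,Y^j))$. By \eqref{occ}, this term contributes $O(1/J)$.

For each $q$, $m^J_q\to m_q$ narrowly almost surely. Insert continuous cutoffs that vanish where $r_y$ or $r_z$ is below $\eps/2$ and equal $1$ where both exceed $\eps$. All terms then converge by dominated convergence. By \eqref{occ}, the error due to the cutoffs is $O(\eps^\gamma)$, uniformly in $J$. Let $J\to\infty$ and then $\eps\to0$.

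\emph{The case $k=1$, $\beta=0$.} Now $m_q$ is deterministic. Express the increments of $s\mapsto V(q,x,m_s)$ along a partition through $\dm V$. Apply It\^o's formula to $y\mapsto\dm V(q,x,m',y)$, with $m'$ frozen, and refine the partition. Dominated convergence shows that $s\mapsto V(q,x,m_s)$ is absolutely continuous, with derivative $\langle m_s,\tr(aD_yD_mV)+b_s\cdot D_mV\rangle$.

Both partial derivatives of $(q,s)\mapsto V(q,x,m_s)$ are continuous in $(q,x)$ for almost every $s$. Locally in $(q,x)\in[0,T)\times\Omega$, they are dominated by $C(1+\langle m_s,d^{\gamma-2}\rangle)\in L^1(ds)$. Hence $V(s,x,m_s)$ is locally absolutely continuous in $s$, and its derivative is their sum. It\^o's formula for $V(s,X_s,m_s)$, localized as above, concludes the proof.
\end{proof}

\begin{theorem}\label{verif}
Suppose that \eqref{mfg} is uniquely solvable from every $(t_0,m_0)$, that \eqref{flow} holds, and that $U$ is $\gamma$-regular. Then $U$ is the unique classical solution of \eqref{master}.
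\end{theorem}

\begin{proof}
\emph{Existence.} Let $t<T$, $x\in\Omega$ and $\langle m,d^{\gamma-2}\rangle<\infty$, and take the solution from $(t,m)$. By \eqref{flow} and the Markov property,
\begin{equation}\label{dpp}
U(t,x,m)=E_{t,x}\Big[U(t+h,X_{t+h},m_{t+h})+\int_t^{t+h}\big(F-H(\cdot,D_xU)\big)(q,X_q,m_q)\,dq\Big].
\end{equation}
Lemma \ref{ito}, applied to the time-independent function $V=U(t+h,\cdot,\cdot)$, gives
\begin{equation}\label{diffq}
\frac{U(t,x,m)-U(t+h,x,m)}h=\frac1hE_{t,x}\int_t^{t+h}\big(\cL V+\langle m_q,b_q\cdot D_mV\rangle+F-H(\cdot,D_xU)\big)\,dq .
\end{equation}
As $q\downarrow t$, we have $X_q\to x$ and $m_q\to m$ narrowly. To pass to the limit, it remains to control the weights near $\partial\Omega$. Apply \eqref{occ} from the first time at which a particle started at $y$ has moved by $d(y)/2$. This gives
\[
\frac1hE^b_{t,y}\int_t^{t+h}d(X_q)^{\gamma-2}1_{\{d(X_q)\le d(y)/2\}}dq\le Ch^{\gamma/2-1}\min\Big\{1,\frac h{d(y)^2}\Big\}.
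\]
The right side is at most $Cd(y)^{\gamma-2}$ and tends to $0$ with $h$. Therefore
\[
\limsup_{h\to0}\frac1h\E_t\int_t^{t+h}\langle m_q,d^{\gamma-2}1_{\{d\le\eps\}}\rangle dq\le C\langle m,d^{\gamma-2}1_{\{d\le2\eps\}}\rangle,
\]
which tends to $0$ with $\eps$. The weight at $X_q$ is handled in the same way. So \eqref{diffq} converges, and \eqref{master} holds for the right time derivative. That derivative is continuous in $t$, so $U(\cdot,x,m)$ is $C^1$.

\emph{Uniqueness.} Let $V$ be a classical solution and fix $(t_0,m_0)$. Since $D_xV$ is bounded and Lipschitz in $m$, Picard iteration and \eqref{pinsker} below solve
\[
m_s=m_0P^b_{t_0,s},\qquad b_s=-H_p(s,\cdot,D_xV(s,\cdot,m_s))
\]
for every $\omega$. Put $u_s=V(s,\cdot,m_s)$. Lemma \ref{ito}, applied on $[s,T]$ from $m_s(\omega)$, and equation \eqref{master} show that $(u,m)$ solves \eqref{mfg}. Hence $V(t_0,\cdot,m_0)=U(t_0,\cdot,m_0)$.
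\end{proof}

\section{The Fokker--Planck equation and the MFG system}\label{s4}

We first record how the kernels depend on the drift. The density of $Q^{b+c}_{t,x}$ with respect to $Q^b_{t,x}$ up to time $s$ is $\exp(M^c-\frac12\langle M^c\rangle)$, where $M^c=\int_t^s\sigma^{-1}c_q(X_q)\cdot dB_q$. So $b\mapsto P^b$ is smooth from the supremum norm to total variation. Its derivatives are bounded on bounded sets, uniformly in $(t,s,x,\omega)$, and
\[
\partial P^b_{t,s}[c]\phi=Q^b[\phi(X_s)M^c],\qquad\partial^2P^b_{t,s}[c,c']\phi=Q^b\big[\phi(X_s)(M^cM^{c'}-\langle M^c,M^{c'}\rangle)\big].
\]
Put $|c|_{b,x}^2=Q^b_{t,x}\int_t^s|c_q(X_q)|^2dq$. For $m\in\cP$ and $\|c\|_\infty\le R$, the inequalities of Cauchy--Schwarz and Pinsker give, for every $\omega$,
\begin{gather}
\|\delta_x\partial P^b_{t,s}[c]\|\le C|c|_{b,x},\qquad\|\delta_x\partial^2P^b_{t,s}[c,c']\|\le C|c|_{b,x}\|c'\|_\infty,\label{dP}\\
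\|mP^{b+c}_{t,s}-mP^b_{t,s}\|^2\le C\int_t^s\langle mP^b_{t,q},|c_q|^2\rangle dq,\label{pinsker}\\
|Q^{b+c}_{t,x}\xi-Q^b_{t,x}\xi|\le C\|c\|_\infty(Q^b_{t,x}\xi^2)^{1/2}.\label{l2}
\end{gather}

Next we recall two interior estimates that need no regularity in time \cite{Kry07,Bra,KP}. Let $w\in W^{1,2}_{p,\rm loc}$, for all finite $p$, solve $-\partial_tw-\tr(aD^2w)-b\cdot Dw=f$ in $[0,1)\times B_1$. Assume that $a$ is uniformly elliptic, measurable in $t$ and Lipschitz in $x$, and that $b$ is bounded. On smaller cylinders:
\begin{itemize}
\item the $W^{1,2}_p$ and $L^\infty_tC^{1+\alpha}_x$ norms of $w$ are at most $C(\|w\|_\infty+\|f\|_\infty)$;
\item if $b$ is bounded in $L^\infty_tC^\alpha_x$, the $L^\infty_tC^{2+\alpha}_x$ norm of $w$ is at most $C(\|w\|_\infty+\|f\|_{L^\infty_tC^\alpha_x})$.
\end{itemize}

Given $t$ and $r$, let $\Xi=1+r^{-1/2}[\omega]_{C^{1/4}([t,t+r^2])}$. We write $C_\omega$ for any quantity of the form $C\Xi^C$. By Brownian scaling, all moments of $C_\omega$ under $\E_t$ are bounded independently of $t$ and $r$.

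\begin{lemma}\label{interior}
Let $0<r\le r(t,x)$, $t'=t+r^2$ and $\|b\|_\infty\le R$. For bounded Borel $\phi$ and $f$, let $w_q=P^b_{q,t'}\phi+\int_q^{t'}P^b_{q,s}f_s\,ds$. Then
\begin{equation}\label{int1}
|w_t|_{1+\alpha;x,r}\le C_\omega(\osc_{x,r}\phi+r^2\|f\|_\infty).
\end{equation}
If $\|b\|_{(\alpha)},\|b'\|_{(\alpha)}\le R$, then also
\begin{align}
|w_t|_{2+\alpha;x,r}&\le C_\omega(\osc_{x,r}\phi+r^2\|f\|_{(\alpha)}),\label{int2}\\
|(P^b_{t,t'}-P^{b'}_{t,t'})\phi|_{2+\alpha;x,r}&\le C_\omega\|b-b'\|_{(\alpha)}\osc_{x,r}\phi.\label{int3}
\end{align}
\end{lemma}

\begin{proof}
Let $\varrho=r/(16\Xi^2)$, so that $|\omega_q-\omega_t|\le r/4$ on $[t,t+\varrho^2]$. For $x'\in B_{r/4}(x)$, consider
\[
\tilde w(q,z)=w_q(x'+z+\omega_q-\omega_t)\quad\text{on }[t,t+\varrho^2)\times B_\varrho .
\]
The points involved lie in $B_{3r/4}(x)$ and satisfy $r(q,\cdot)\ge r/4$. The process $X-\omega$ is a diffusion whose coefficients are translates of $a$ and $b$. By the strong Markov property, $\tilde w$ is the probabilistic solution of a Dirichlet problem in this cylinder. It is therefore a $W^{1,2}_{p,\rm loc}$ solution of the translated equation. For smooth boundary data this is the It\^o--Krylov formula, and bounded Borel data follow from the interior estimates and a monotone class argument.

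From any point of the cylinder, $Q^b|X_{t'}-x|^2\le C\Xi^2r^2$. So $\tilde w$ is within $C\Xi\osc_{x,r}\phi+r^2\|f\|_\infty$ of a constant. Apply the interior estimates at scale $\varrho$ and let $x'$ vary. Since $r/\varrho=16\Xi^2$, we get \eqref{int1} and \eqref{int2}.

The difference in \eqref{int3} solves the equation with drift $b$ and source $(b-b')\cdot DP^{b'}_{q,t'}\phi$. By \eqref{l2}, applied to $\phi(X_{t'})$ minus a constant, it is bounded by $C\Xi\|b-b'\|_\infty\osc_{x,r}\phi$ on the cylinder. The first interior estimate controls the H\"older norm of the source on a smaller cylinder. The second then gives \eqref{int3}.
\end{proof}

\subsection{The Fokker--Planck equation}

\begin{proposition}\label{fp}
For $\|b\|_\infty\le R$, $\mu\in\mathcal M$ and $t<s\le T$,
\[
\E_t\|\mu P^b_{t,s}\|_{-1,D}+\sqrt{s-t}\;\E_t\|\mu P^b_{t,s}\|\le C\|\mu\|_{-1,D}.
\]
\end{proposition}

\begin{proof}
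First let $\mu=\delta_x-\delta_{x'}$ with $|x-x'|<r/4$, where $r=\min\{d(x),\sqrt{s-t}\}$. Put $t'=t+r^2$ and $\nu=\mu P^b_{t,t'}$. By \eqref{int1},
\[
|\langle\nu,\phi\rangle|\le C_\omega r^{-1}|x-x'|\osc_{x,r}\phi .
\]
Hence $\|\nu\|_{-1,D}+r\|\nu\|\le C_\omega|x-x'|$, which is the desired bound if $t'=s$.

If $t'<s$, then $r=d(x)$, and $|\phi|\le d$ implies $\osc_{x,r}\phi\le r$. So $\langle|\nu|,d\rangle\le C_\omega|x-x'|$. The measure $\nu$ is known at time $t'$, and \eqref{surv} gives
\[
\E_{t'}\|\nu P^b_{t',s}\|_{-1,D}\le C\langle|\nu|,d\rangle,\qquad
\E_{t'}\|\nu P^b_{t',s}\|\le\min\Big\{\|\nu\|,\frac{C\langle|\nu|,d\rangle}{\sqrt{s-t'}}\Big\}\le\frac{C_\omega|x-x'|}{\sqrt{s-t}}.
\]
Applying $\E_t$ gives the bound $C|x-x'|$ in this case too.

Now let $\phi(\cdot,\omega)$ be Borel, with either $[\phi]_1\le1$ or $\|\phi\|_\infty\le\sqrt{s-t}$. We have shown that $\psi=\E_tP^b_{t,s}\phi$ is locally $C$-Lipschitz in $\Omega$, and $|\psi|\le Cd$ by \eqref{surv}. Thus $[\psi]_1\le C$, and
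\[
\E_t\langle\mu P^b_{t,s},\phi\rangle=\langle\mu,\psi\rangle\le C\|\mu\|_{-1,D}\qquad\text{for all }\mu\in\mathcal M.
\]
Finally choose $\phi(\cdot,\omega)$ measurably from a countable norming family, so that it almost attains the norm of $\mu P^b_{t,s}$.
\end{proof}

\begin{lemma}\label{back}
Let $v=\cS(f,g)$, where $f$ is a bounded field and $g(\cdot,\omega)$ is bounded in $\Lip$ and known at time $T$. Then $v_t\in\Lip\cap C^1(\Omega)$ for $t<T$, and
\begin{gather}
[v_t]_1\le C\big([g]_1+\sqrt{T-t}\sup_{t\le s\le T}\|f_s\|_\infty\big),\label{b1}\\
[v_t]_1\le C\big(h^{-1/4}[v_{t+h}]_{1/2}+\sqrt h\sup_{t\le s\le t+h}\|f_s\|_\infty\big)\quad\text{if }t+h\le T,\label{b2}\\
\|Dv\|_{(\alpha)}\le C([g]_1+\|f\|_\infty),\qquad|v_t|_{2+\alpha;x,r_x}\le Cr_x([g]_1+\|f\|_{(\alpha)}).\label{b3}
\end{gather}
For every bounded field $b$, under $E^b_{t,x}$,
\begin{equation}\label{bsde}
d\big(v_s(X_s)\big)=(b\cdot Dv-f)\,ds+\sigma Dv\cdot dB_s+dM^0_s,
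\end{equation}
where $M^0$ is a square integrable stochastic integral with respect to $W$.
\end{lemma}

\begin{proof}
The Markov property gives $v_t=\E_t[P_{t,s}v_s+\int_t^sP_{t,q}f_q\,dq]$. With $s=T$, Proposition \ref{fp} yields \eqref{b1}. With $s=t+h$, it yields \eqref{b2} once $v_s$ is split by \eqref{split} at scale $\ell=\sqrt h$. With $s=t+r_x^2$, Lemma \ref{interior} and the inequality $\osc_{x,r}v_s\le r[v_s]_1$ yield the $C^1$ regularity and \eqref{b3}.

By Girsanov's theorem it suffices to prove \eqref{bsde} for $b=0$. Let $\xi=g(X_T)+\int_t^Tf_s(X_s)ds$. By the strong Markov property, $v_s(X_s)+\int_t^sf$ is the martingale closed by $\xi$ in the filtration of $(B,W)$. So its differential is $Z\cdot dB+dM^0$ for some $Z$ and $M^0$.

To identify $Z$, let $w_s=P_{s,T}g+\int_s^TP_{s,q}f_q\,dq$. Then $v_s=\E_sw_s$, and $Dv_s=\E_sDw_s$ by \eqref{int1}. For fixed $\omega$, the process $w_s(X_s)+\int_t^sf$ is a bounded martingale in the filtration of $B$. The It\^o--Krylov formula, used locally, gives $\xi=w_t(x)+\int\sigma Dw\cdot dB$. For bounded $\zeta$, progressively measurable for $(B,W)$, it follows that
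\[
E\int Z\cdot\zeta\,ds=E\Big[\xi\int\zeta\cdot dB\Big]=E\int\sigma Dw\cdot\zeta\,ds=E\int\sigma Dv\cdot\zeta\,ds .
\]
Hence $Z=\sigma Dv$. Under $E^b_{t,x}$, $M^0$ is square integrable because all other terms of \eqref{bsde} are.
\end{proof}

\subsection{The MFG system and Lipschitz regularity of $U$}

The next bound combines the exponential transform for quadratic equations \cite{Kob} with a nondegenerate variant of the reflection coupling \cite{LR}.

\begin{lemma}\label{apriori}
Let $u=\cS(f,g)$ be as in Lemma \ref{back}, with $[g]_1\le A$ and $|f|\le A(1+|Du|^2)$. Then $\|Du\|_\infty\le R_0$, where $R_0$ depends on $f$ and $g$ only through $A$.
\end{lemma}

\begin{proof}
By \eqref{bsde}, the processes $\exp\theta(\pm u_s(X_s)+A(s\wedge\tau-t))$ are submartingales when $\theta$ is large. With \eqref{surv}, this gives
\[
|u_t(x)|\le CE[d(X_T)+\tau\wedge T-t]\le Cd(x).
\]

We next prove a H\"older bound. Let $X,X'$ have zero drift and the same $W$, and start from $x,x'$ with $0<|x-x'|<\eps$. Put $Y=X-X'$, and let $e$ be the unit vector along $\sigma(X)^{-1}Y$. Drive $X$ by $B$, and $X'$ by
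\[
dB'=(1-\eps)(I-2e\otimes e)\,dB+\sqrt{1-(1-\eps)^2}\,d\tilde B,
\]
where $\tilde B$ is a further independent Brownian motion. Let $S$ be the first time at which $|Y|\in\{0,\eps\}$, one of the processes exits, or $T$ is reached. Before $S$, $Y$ is a martingale with diffusion matrix $2(\sigma(X)e)\otimes e+O(\sqrt\eps)$. The vector $\sigma(X)e$ is parallel to $Y$, and its length is bounded below. For a small fixed $\eps$, the drift of $|Y|^{1/2}$ is therefore at most $-c|Y|^{-3/2}$. Thus
\[
E[\,|Y_S|^{1/2}+S-t\,]\le C|x-x'|^{1/2}.
\]

Let $\Delta=u(X)-u(X')$ and $J=|Du(X)|^2+|Du(X')|^2$. By \eqref{bsde}, the drift of $\Delta$ is bounded by $A(2+J)$. Since the correlation of $B$ and $B'$ has norm $1-\eps$, the quadratic variation of $\Delta$ grows at rate at least $c\eps J$. So $\exp\theta(\Delta_s+2A(s-t))$ is a submartingale up to $S$ when $\theta$ is large. In each of the cases defining $S$ we have $|\Delta_S|\le C|Y_S|$, because $|u|\le Cd$ and $[g]_1\le A$. It follows that $\Delta_t\le C|x-x'|^{1/2}$, and hence $[u_t]_{1/2}\le C$.

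Let $L=\|Du\|_\infty$, which is finite. By \eqref{b1} and \eqref{b2}, $L\le C(1+h^{-1/4}+\sqrt h\,(1+L^2))$ for all $h>0$. If $L\ge1$, the choice $h=L^{-8/3}$ gives $L\le CL^{2/3}$.
\end{proof}

\begin{proposition}\label{system}
System \eqref{mfg} has a unique solution from every $(t_0,m_0)$. The value $U(t_0,\cdot,m_0)=u_{t_0}$ is deterministic, and \eqref{flow} holds. The map $m_0\mapsto(u,m)$ is of class $C^{k,1}$ for the norm $\sup_{s,\omega}([u_s]_1+\|m_s\|)$, uniformly in $t_0$.
\end{proposition}

\begin{proof}
We have $|H|\le C(1+|p|^2)$. By Lemma \ref{apriori}, all solutions satisfy $|Du|\le R_0$, and they are unchanged if $H$ is multiplied by a cutoff equal to $1$ on $\{|p|\le R_0+1\}$. So we may assume that $H$ and its $p$-derivatives are bounded, with $H_{pp}\ge cI$ on $\{|p|\le R_0\}$.

\emph{Step 1: stability in $C^{1/2}_D$.} Let $(u_i,m_i)$ be solutions from $(t,m_{0i})$, with drifts $b_i$, $i=1,2$. Put $v=u_1-u_2$ and $\mu=m_{01}-m_{02}$. Take expectations in \eqref{bsde} with drift $b_i$, integrate against $m_{0i}$, and subtract. Monotonicity and convexity give the Lasry--Lions inequality
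\[
c\,\E_t\int_t^T\langle m_{1,s}+m_{2,s},|Dv_s|^2\rangle ds\le\langle\mu,v_t\rangle .
\]
By \eqref{pinsker}, for all $s$,
\[
\|m_{1,s}-m_{2,s}\|\le\Theta:=\|\mu\|+C\Big(\int_t^T\langle m_{2,q},|Dv_q|^2\rangle dq\Big)^{1/2}.
\]
Thus $\E_t\Theta^2\le C\|\mu\|(\|\mu\|+\|v_t\|_\infty)$. Now use \eqref{bsde} with $\bar b=-\int_0^1H_p(\cdot,Du_2+\theta Dv)\,d\theta$:
\[
v_t=\E_t\Big[P^{\bar b}_{t,T}\big(G(m_{1,T})-G(m_{2,T})\big)+\int_t^TP^{\bar b}_{t,s}\big(F(s,m_{1,s})-F(s,m_{2,s})\big)ds\Big].
\]
This gives $\|v_t\|_\infty\le C\E_t\Theta$, and so $\E_t\Theta^2\le C\|\mu\|^2$. With $\nu_s=(\delta_x-\delta_{x'})P^{\bar b}_{t,s}$, it also gives
\[
|v_t(x)-v_t(x')|\le C\,\E_t\Big[\Theta\Big(\|\nu_T\|_{-1,D}+\int_t^T\|\nu_s\|ds\Big)\Big].
\]
The second factor is bounded, and its mean is at most $C|x-x'|$ by Proposition \ref{fp}. By Cauchy--Schwarz,
\begin{equation}\label{half}
[v_t]_{1/2}\le C\|\mu\|.
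\end{equation}

\emph{Step 2: uniqueness and a Lipschitz bound.} Call $t_1$ \emph{good} if there is a solution from every $(t,m_0)$ with $t\ge t_1$, which depends only on the increments of $\omega$ after $t$, is jointly Borel in all variables, and is $C^{k,1}$ in $m_0$ uniformly in $t$. The time $T$ is good.

Let $t_1$ be good, and define $U$ on $[t_1,T]$ by these solutions. By \eqref{half} with $\mu=0$, every solution from $(t,m_0)$ has the initial value $U(t,\cdot,m_0)$. If $\omega$ is frozen up to time $s$, any solution becomes a solution from $(s,m_s(\omega))$. So every solution satisfies \eqref{flow}.

Let $\Lambda<\infty$ be the best constant such that $m\mapsto U(t,\cdot,m)\in\Lip$ is $\Lambda$-Lipschitz for all $t\ge t_1$. By \eqref{flow} and \eqref{pinsker}, for every $\omega$,
\[
\|m_{1,s}-m_{2,s}\|^2\le2\|\mu\|^2+C\Lambda^2\int_t^s\|m_{1,q}-m_{2,q}\|^2dq .
\]
This proves uniqueness. Suppose $\Lambda\ge1$ and put $h=\Lambda^{-2}$. For $s\le t+h$, Gronwall's lemma gives $\|m_{1,s}-m_{2,s}\|\le C\|\mu\|$. The source in the equation of $v$ is then bounded by $C\Lambda\|\mu\|$ on that interval. Use \eqref{b2} and \eqref{half} at time $t+h$, or \eqref{b1} if $t+h>T$. We obtain
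\[
\Lambda\le C(1+h^{-1/4}+\sqrt h\,\Lambda)\le C\Lambda^{1/2}.
\]
Hence $\Lambda$ is bounded independently of $t_1$.

\emph{Step 3: continuation.} Let $t_1$ be good and $t_0<t_1$. For a bounded vector field $p$ on $[t_0,t_1)$, put $m_s=m_0P^{-H_p(\cdot,p)}_{t_0,s}$ and
\[
\Psi(m_0,p)=D\,\cS\big(F(\cdot,m)-H(\cdot,p),\,U(t_1,\cdot,m_{t_1})\big),
\]
where $\cS$ has horizon $t_1$. The map $\Psi$ is bounded, and is $C^{k,1}$ on bounded sets for the supremum norm. By \eqref{pinsker} and \eqref{b1}, its Lipschitz constant in $p$ is at most $C(1+\Lambda)\sqrt{t_1-t_0}$. This is at most $\frac12$ when $t_1-t_0\le h_0$, with $h_0$ independent of $t_1$.

The fixed point $p(m_0)$ is then Lipschitz. Expanding $\Psi$ shows that it has derivative $(I-\partial_p\Psi)^{-1}\partial_{m_0}\Psi$, so it is $C^{k,1}$. It inherits the measurability properties of the Picard iterates started at $0$. Continue after $t_1$ with the solution from $(t_1,m_{t_1}(\omega))$. The result solves \eqref{mfg} by the Markov property, and it is $C^{k,1}$ in $m_0$ by the chain rule. So $(t_1-h_0)^+$ is good, and finitely many steps reach $0$.
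\end{proof}

\section{Linearized system and differentiability of $U$ with respect to the measure}\label{s5}

Fix $t_0<T$ and the path up to $t_0$. Write $\E=\E_{t_0}$, and let $\|\cdot\|_2$ be the associated $L^2$ norm. By Proposition \ref{system} and \eqref{b3}, there is $R$ such that the drifts of any two solutions from $(t_0,m_{01})$ and $(t_0,m_{02})$ satisfy
\begin{equation}\label{drifts}
\|b_i\|_{(\alpha)}\le R,\qquad\|b_1-b_2\|_{(\alpha)}\le C\|m_{01}-m_{02}\|.
\end{equation}
Let $(u,m)$ be the solution from $(t_0,m_0)$. Write $F'$ and $G'$ for the derivatives of the costs along $m$, and put
\[
A=H_{pp}(\cdot,Du),\qquad\Gamma_s[c]=m_0\,\partial P^b_{t_0,s}[c].
\]
Differentiating \eqref{mfg} with respect to $m_0$ in the direction $\mu\in\mathcal M$ gives the \emph{linearized system}
\begin{equation}\label{lin}
v=\cS\big(b\cdot Dv+F'[\rho+\eta],\,G'[\rho_T+\eta_T]\big),\qquad\rho_s=\mu P^b_{t_0,s},\qquad\eta=\Gamma[-ADv].
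\end{equation}
Here $v_{t_0}=U'(t_0,\cdot,m_0)[\mu]$. The measure $\rho$ is the free evolution of the added mass, and $\eta$ is the response of the population. We estimate the response to a general perturbation of the costs, in terms of the seminorm
\[
\en c^2=\sup_{x\in\Omega,\ \|b'\|_\infty\le R}E^{b'}_{t_0,x}\int_{t_0}^T|c_s(X_s)|^2ds .
\]

\begin{lemma}\label{response}
Let $f,e$ be bounded fields, with $f$ continuous in $x$, and let $g$ be bounded in $\Lip$. Suppose that $Dv$ is bounded and
\[
v=\cS\big(b\cdot Dv+F'[\eta]+f+e,\,G'[\eta_T]+g\big),\qquad\eta=\Gamma[-ADv].
\]
Then
\[
\|v_{t_0}\|_\infty+\en{Dv}\le C\Sigma,\qquad\text{where }\ \Sigma=\Big\|\sup_x|g|+\int_{t_0}^T\sup_x|f_s|\,ds\Big\|_2+\en e .
\]
\end{lemma}

\begin{proof}
Let $\bar E=\int E^b_{t_0,x}\,m_0(dx)$ and $J=\bar E\int|Dv_s(X_s)|^2ds$. Let $M=M^{c}$ on $[t_0,T]$, with $c=-ADv$, and set
\[
\xi_0=g(X_T)+\int_{t_0}^T(f+e)_s(X_s)\,ds,\qquad\xi_1=G'[\eta_T](X_T)+\int_{t_0}^TF'[\eta_s](X_s)\,ds .
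\]
By \eqref{bsde}, $\xi_0+\xi_1=v_{t_0}(x)+\int\sigma Dv\cdot dB+M^0$. Since $M^0$ is orthogonal to $M$,
\[
\bar E[(\xi_0+\xi_1)M]=-\bar E\int ADv\cdot Dv\,ds .
\]
By the formula for $\partial P^b$ and Lemma \ref{psd},
\[
\bar E[\xi_1M]=\E\Big[\langle\eta_T,G'[\eta_T]\rangle+\int\langle\eta_s,F'[\eta_s]\rangle ds\Big]\ge0 .
\]
Therefore $J\le C|\bar E[\xi_0M]|\le C\Sigma\sqrt J$. By \eqref{dP}, all the norms $\|\eta_s\|$ are bounded by one random variable whose $L^2$ norm is at most $C\sqrt J\le C\Sigma$.

Now take any $x$ and any $\|b'\|_\infty\le R$. Under $E^{b'}_{t_0,x}$, equation \eqref{bsde} is a linear backward equation with bounded coefficients for $Y=v(X)$ and $Z=\sigma Dv$. The standard $L^2$ estimate \cite[Theorem 4.2.1]{Zh} gives
\[
|Y_{t_0}|^2+E\int|Z|^2ds\le C\,E\Big(|Y_T|+\int|F'[\eta]+f+e|(X_s)\,ds\Big)^2\le C\Sigma^2.\qedhere
\]
\end{proof}

For a measure-valued process $\rho$, set
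\[
\wk\rho=\Big\|\,\|\rho_T\|_{-\alpha,D}+\int_{t_0}^T\|\rho_s\|_{-\alpha}\,ds\Big\|_2 .
\]

\begin{proposition}\label{weak}
Let $\eps=\|m_{01}-m_{02}\|$ and $\rho_{i,s}=\mu P^{b_i}_{t_0,s}$. Then
\begin{gather}
|U'(t_0,x,m_{0i})[\mu]|\le C\wk{\rho_i},\label{w1}\\
|U'(t_0,x,m_{01})[\mu]-U'(t_0,x,m_{02})[\mu]|\le C\big(\wk{\rho_1-\rho_2}+\eps\wk{\rho_2}\big).\label{w2}
\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma \ref{response} to \eqref{lin}, with $f=F'[\rho_i]$, $g=G'[\rho_{i,T}]$ and $e=0$. By hypothesis (v) and Lemma \ref{psd}, this gives \eqref{w1} and $\en{Dv_i}\le C\wk{\rho_i}$.

Let $c_i=-A_iDv_2$ and $\zeta=\Gamma_1[c_1]-\Gamma_2[c_2]$. The difference $v_1-v_2$ solves the system of Lemma \ref{response} around $(u_1,m_1)$, with
\[
e=(b_1-b_2)\cdot Dv_2,\qquad f=F_1'[\rho_1-\rho_2+\zeta]+(F_1'-F_2')[\rho_2+\eta_2],
\]
and with $g$ given by the same formula as $f$, using $G$ at time $T$. Writing $b^\theta=b_2+\theta(b_1-b_2)$, we have
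\[
\zeta=(m_{01}-m_{02})\partial P^{b_1}[c_1]+m_{02}\partial P^{b_1}[c_1-c_2]+\int_0^1m_{02}\,\partial^2P^{b^\theta}[c_2,b_1-b_2]\,d\theta .
\]
By Proposition \ref{system}, the differences $b_1-b_2$, $A_1-A_2$ and $m_1-m_2$ are uniformly $O(\eps)$. Then \eqref{dP} and Minkowski's inequality give, for every $s$,
\[
\big\|\,\|\zeta_s\|+\eps\|\eta_{2,s}\|\,\big\|_2\le C\eps\en{Dv_2}.
\]
Also $\en e\le C\eps\en{Dv_2}$. With hypothesis (v) we get $\Sigma\le C(\wk{\rho_1-\rho_2}+\eps\wk{\rho_2})$, and \eqref{w2} follows.
\end{proof}

We apply these bounds to finite differences of Dirac masses.

\begin{lemma}\label{dirac}
Let $r=r(t_0,y)$ and $|h|<r/12$. Define $\mu$ by $\langle\mu,\phi\rangle=\Delta_h^j\phi(y)$, where $(j,\kappa)=(1,1)$ or $(3,2+\frac\alpha2)$. Let $\Pi_s$ be either $P^{b_i}_{t_0,s}$ or $\eps^{-1}(P^{b_1}_{t_0,s}-P^{b_2}_{t_0,s})$. Then
\[
\wk{\mu\Pi}\le Cr^\alpha\vartheta,\qquad\vartheta=(|h|/r)^\kappa .
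\]
\end{lemma}

\begin{proof}
\emph{Times up to $t'=t_0+r^2$.} Let $s=t_0+\ell^2$ with $12|h|<\ell\le r$. By \eqref{int2}, \eqref{int3} and \eqref{drifts},
\begin{equation}\label{onestep}
|\langle\mu\Pi_s,\phi\rangle|\le C_\omega(|h|/\ell)^\kappa\osc_{y,\ell}\phi .
\end{equation}
If $\|\phi\|_{C^\alpha}\le1$, then $|\phi(z)-\phi(y)|\le C(|z-y|/r)^\alpha$ on all of $\R^n$, because $r\le d(y)$. Hence
\begin{equation}\label{early}
\|\mu\Pi_s\|_{-\alpha}\le C_\omega(|h|/\ell)^\kappa(\ell/r)^\alpha .
\end{equation}
For $\ell\le12|h|$, we have $(Q^{b_i}|\phi(X_s)-\phi(y)|^2)^{1/2}\le C_\omega(|h|/r)^\alpha$ from each point in the support of $\mu$. Since $\mu$ has mass zero, this and \eqref{l2} show that \eqref{early} holds for such $\ell$ too. As $\kappa<2+\alpha$, integration against $ds=2\ell\,d\ell$ shows that $[t_0,t']$ contributes at most $Cr^2\vartheta$. If $t'=T$, the terminal term is controlled by \eqref{onestep}, since $\osc_{y,r}\phi\le r^\alpha[\phi]_\alpha$ on $C^\alpha_D$.

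\emph{Later times.} If $t'<T$, then $r=d(y)$. For $s>t'$, the measure $\mu\Pi_s$ is a sum of at most two terms $\nu\Pi'$. Here $\nu$ is one of the measures $\mu\Pi_{t'}$, and $\Pi'$ is $P^{b_i}_{t',s}$ or $\eps^{-1}(P^{b_1}_{t',s}-P^{b_2}_{t',s})$. By \eqref{l2} and Cauchy--Schwarz,
\[
|\langle\nu\Pi',\phi\rangle|^2\le C\|\nu\|\,\langle|\nu|,P^{b_i}_{t',s}\phi^2\rangle .
\]
By \eqref{onestep}, $\langle|\nu|,d^\theta\rangle\le C_\omega\vartheta r^\theta$ for $0\le\theta\le1$. Bound $\phi^2$ by $1$ or by $d^{2\alpha}$, and apply $\E_{t'}$ first. Since $2\alpha\le1$, \eqref{surv} and Jensen's inequality give
\[
\E\|\nu\Pi'\|^2\le\frac{C\vartheta^2r}{\sqrt{s-t'}},\qquad\E\|\nu\Pi'\|_{-\alpha,D}^2\le C\vartheta^2r^{2\alpha}.
\]
These terms contribute at most $C\vartheta(r^{1/2}+r^\alpha)\le C\vartheta r^\alpha$.
\end{proof}

\begin{theorem}\label{regular}
The function $U$ is $\alpha$-regular.
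\end{theorem}

\begin{proof}
Property (a) of Definition \ref{classical} is contained in Proposition \ref{system}.

For $\|\mu\|\le2$, Proposition \ref{fp} and \eqref{interp} give $\wk{\mu P^b}\le C\|\mu\|_{-1,D}^\alpha$. By \eqref{w1},
\[
|U(t,x,m_1)-U(t,x,m_2)|\le C\|m_1-m_2\|_{-1,D}^\alpha,\qquad|U'(t,x,m)[\delta_y]|\le Cd(y)^\alpha .
\]
In \eqref{dpp}, both $|X_{t+h}-x|$ and $\|m_{t+h}-m\|_{-1,D}$ have mean $O(\sqrt h)$. So $|U(t+h,x,m)-U(t,x,m)|\le Ch^{\alpha/2}$. Narrow convergence implies convergence in $\|\cdot\|_{-1,D}$, so $U$ is continuous. By the observation after \eqref{quot}, $K=\dm U$ exists and is jointly continuous, and so is $K_2=\ddm U$ if $k=2$. This proves (b).

Let $\kappa=2+\frac\alpha2$. Apply both parts of \eqref{b3} to \eqref{mfg} and to \eqref{lin}. This gives
\[
|U(t,\cdot,m)|_{\kappa;x,r_x}+|K(t,\cdot,m,y)|_{\kappa;x,r_x}\le Cr_x .
\]
Proposition \ref{weak} and Lemma \ref{dirac} bound the first and third differences in $y$. Using (Z) on $B_{r_y/2}(y)$, after rescaling, we get
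\[
|K(t,x,m,\cdot)|_{\kappa;y,r_y}+\frac{|K(t,x,m_1,\cdot)-K(t,x,m_2,\cdot)|_{\kappa;y,r_y}}{\|m_1-m_2\|}\le Cr_y^\alpha .
\]
If $k=2$, then \eqref{quot} gives $|K_2(t,x,m,\cdot,z)|_{\kappa;y,r_y}\le Cr_y^\alpha$. By symmetry the same holds in $z$.

For the mixed derivatives, apply (B) to
\[
(\xi,\xi')\mapsto K(x+r_x\xi,y+r_y\xi')-K(x,y+r_y\xi')-K(x+r_x\xi,y)+K(x,y).
\]
It shows that $K$ is locally bounded in $C^\kappa$ jointly in $(x,y)$, and that
\[
|D_xD_yK|\le C\frac{\max\{r_x,r_y\}^\alpha}{r_xr_y}\le C\min\{r_x,r_y\}^{\alpha-2}.
\]
The same argument applies to $K_2$ in $(y,z)$. Finally, a jointly continuous function that is locally bounded in $C^\kappa$ in some variables has jointly continuous derivatives up to order two in those variables, by the Arzel\`a--Ascoli theorem. This proves (c).
\end{proof}

Theorem \ref{main} now follows from Proposition \ref{system} and Theorems \ref{regular} and \ref{verif}. We close this section by showing that singular weights cannot be avoided. The mechanism is the one behind \cite{Led}: two correlated particles see the corner of $\Omega\times\Omega$ as an obtuse angle.

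\begin{proposition}\label{example}
Let $\Omega=(0,\pi)$, $a=1$, $H=p^2/2$, $F=0$ and $G(x,m)=\langle m,\sin\rangle\sin x$. If $\beta>0$, then $D_xD_mU(t,\cdot,0,\cdot)$ is unbounded on $\Omega^2$ for every $t<T$.
\end{proposition}

\begin{proof}
For $m_0=0$ we have $u=0$, $b=0$ and $\Gamma=0$. So \eqref{lin} gives
\[
K(x,y):=\dm U(t,x,0,y)=\E_t[P_{t,T}\sin(x)\,P_{t,T}\sin(y)].
\]
Apply It\^o's formula to $e^{-2(1+\beta)(T-s)}\sin X_s\sin Y_s$, for two particles that are independent given $W$, up to the first exit. We obtain
\[
K(x,y)=e^{-2(1+\beta)(T-t)}\sin x\sin y+2\beta\int_t^Te^{-2(1+\beta)(T-s)}\,\E_t[P_{t,s}\cos(x)\,P_{t,s}\cos(y)]\,ds .
\]
By Jensen's inequality, $K(x,x)\ge c\int_0^{T-t}\psi(q,x)^2dq$, where $\psi$ solves $\psi_q=(1+\beta)\psi_{xx}$ with zero boundary values and $\psi(0,\cdot)=\cos$. Since $\psi_x(q,0)\sim(\pi(1+\beta)q)^{-1/2}$ as $q\to0$, Fatou's lemma gives $K(x,x)/x^2\to\infty$ as $x\to0$. But $K$ vanishes for $x=0$ and for $y=0$, so a bounded mixed derivative would force $|K|\le Cxy$.
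\end{proof}

\begin{remark}\label{nonoise}
Let $\beta=0$ and assume the hypotheses of \cite{DGR}. Then $\dm F$ is in $C^\alpha_D$ as a function of $y$, so \eqref{w1} holds with $\|\cdot\|_{-\alpha,D}$ throughout. Schauder estimates at the lateral boundary give $\|P^b_{t,s}\phi\|_{C^2(\overline\Omega)}\le C(s-t)^{\alpha/2-1}[\phi]_\alpha$ for $\phi\in C^\alpha_D$. Hence $D_mU$ and $D_yD_mU$ are bounded up to $\partial\Omega$, locally uniformly in $t<T$. Approximating $m$ by its restrictions to compact sets, we find that \eqref{master} holds at every $m\in\cP$.
\end{remark}

\section{The convergence problem}\label{s6}

Let $k=2$. As in \cite{CDLL}, we compare \eqref{nash} with the projections $u^i(t,\mathbf x)=U(t,x_i,m^i_{\mathbf x})$. They are continuous on $[0,T]\times\overline\Omega^N$. Sums over $j$ now run over $I$, and $r_j=r(t,x_j)$. Constants written $C_N$ may depend on $N$; the others do not.

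By \eqref{proj}, $|D_iu^i|\le C$ and $|D_ju^i|\le CN^{-1}r_j^{\alpha-1}$ for $j\ne i$. By \eqref{master}, $u^i$ solves \eqref{nash} with an extra term $\mathcal R^i$ on the right side. This term comes from the diagonal contributions $(N-1)^{-2}\tr(a(x_j)D^2_{mm}U(x_j,x_j))$, and from replacing $m^i_{\mathbf x}$ by $m^j_{\mathbf x}$ inside $H_p$. Since $\|m^i_{\mathbf x}-m^j_{\mathbf x}\|\le2/(N-1)$, we have $|\mathcal R^i|\le CN^{-2}\sum_jr_j^{\alpha-2}$.

Let $\cA=L_I-\sum_jH_p(t,x_j,D_ju^j)\cdot D_j$. It generates a system $\mathbf X$ of stopped particles with bounded drifts, so Lemma \ref{exit} applies to each particle. For $w=v-u$, the Nash system becomes
\begin{equation}\label{weq}
-(\partial_t+\cA)w^i=\Phi^i(t,\mathbf x,Dw),\qquad w^i(T)=0 .
\end{equation}
Here $w^i=\Phi^i=0$ for $i\notin I$. For $i\in I$, writing $p^i_j$ for $D_jw^i$ and omitting the arguments $(t,x_j)$,
\begin{align*}
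\Phi^i={}&-\big[H(D_iu^i+p^i_i)-H(D_iu^i)-H_p(D_iu^i)\cdot p^i_i\big]\\
&-\sum_{j\ne i}\big[H_p(D_ju^j+p^j_j)-H_p(D_ju^j)\big]\cdot(D_ju^i+p^i_j)-\mathcal R^i .
\end{align*}
Since $H_{pp}$ is bounded, a solution satisfies
\begin{equation}\label{wineq}
|(\partial_t+\cA)w^i|\le C\sum_j\Big(|D_jw^j||D_jw^i|+\frac{r_j^{\alpha-1}}N|D_jw^j|+\frac{r_j^{\alpha-2}}{N^2}\Big).
\end{equation}
This is a quadratic system with small data. We estimate it in norms of the type used in \cite{Tev}. On a time interval $[t_0,t_1]$, set
\begin{gather*}
e=\max_i\sup_{t,\mathbf x}|w^i|,\qquad\cE^2=\max_i\sup_{t,\mathbf x}E\int_t^{t_1}|Dw^i|^2(s,\mathbf X_s)\,ds,\\
\Sigma=\max_i\sup_{t,\mathbf x}E\int_t^{t_1}|(\partial_t+\cA)w^i|(s,\mathbf X_s)\,ds,
\end{gather*}
where $\mathbf X_t=\mathbf x$.

\begin{lemma}\label{small}
Let $w$ be continuous and belong to $W^{1,2}_{p,\rm loc}$ on each stratum, for all finite $p$. Suppose that $w(T)=0$ and that \eqref{wineq} holds. If $N$ is large enough, then $e+\cE\le C/N$ on $[0,T]$.
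\end{lemma}

\begin{proof}
The vector $(\sum_j|D_jw^j||D_jw^i|)_i$ has Euclidean norm at most $|Dw|^2$. So there is $\eps_0>0$, independent of $N$, such that for every $\xi\in\R^N$,
\begin{equation}\label{sub}
(\partial_t+\cA)|w-\xi|^2\ge\lambda|Dw|^2-C_N\sum_jr_j^{\alpha-2}\qquad\text{where }|w-\xi|\le\eps_0 .
\end{equation}
Consider an interval $[t_0,t_1]$ of length at most $h$ on which $\sqrt Ne\le\eps_0$. Apply the It\^o--Krylov formula to $|w|^2$ between consecutive exit times, with localization. By \eqref{sub} and \eqref{occ}, $\cE$ is finite. Then \eqref{wineq}, Cauchy--Schwarz and \eqref{occ} give
\[
\Sigma\le C\big(\sqrt N\,\cE^2+h^{\alpha/2}\cE+N^{-1}\big).
\]
Let $e_1=\max_i\|w^i(t_1)\|_\infty$. The same formula, applied to $w^i$ and $(w^i)^2$, gives
\begin{equation}\label{linest}
e\le e_1+\Sigma,\qquad2\lambda\cE^2\le e_1^2+2e\Sigma .
\end{equation}
After decreasing $\eps_0$, the second inequality yields $\cE\le C(e+N^{-1})$. The first then yields
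\[
e\le e_1+C(\eps_0+h^{\alpha/2})e+C/N .
\]
Fix $\eps_0$ and $h$ so small that $e\le2e_1+C/N$.

Iterating over at most $T/h+1$ intervals, we see that on any $[t,T]$ the bound $e\le\eps_0/\sqrt N$ implies $e+\cE\le C/N$. The value of $e$ on $[t,T]$ is continuous in $t$ and vanishes at $t=T$. When $C/N<\eps_0/\sqrt N$, it can therefore never reach $\eps_0/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The error estimate is Lemma \ref{small}.

\emph{Uniqueness.} Let $w,w'$ solve \eqref{weq}, and put $z=w-w'$. From the formula for $\Phi^i$,
\[
|(\partial_t+\cA)z^i|\le C\sum_j\Big((|D_jw^j|+|D_jw'^j|)|D_jz^i|+\big(|D_jw^i|+N^{-1}r_j^{\alpha-1}\big)|D_jz^j|\Big).
\]
By Lemma \ref{small}, $\Sigma(z)\le C(N^{-1/2}+h^{\alpha/2})\cE(z)$ on intervals of length $h$. If $z(t_1)=0$, then \eqref{linest} gives $e(z)+\cE(z)\le C\Sigma(z)$. For large $N$ and small $h$, $z$ thus vanishes on the interval. Backward induction gives $z=0$.

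\emph{Existence.} Fix a large $N$, and replace $\Phi$ in \eqref{weq} by $\Phi_M=\Phi\min\{1,M/|\Phi|\}$. We solve the truncated system by induction on $|I|$. Let $S$ be the exit time of $(s,\mathbf X_s)$ from $[0,T)\times\Omega^I$. For a Borel function $\phi$ with $|\phi|\le M$, put
\[
z^\phi(t,\mathbf x)=E\Big[w(S,\mathbf X_S)+\int_t^S\phi(s,\mathbf X_s)\,ds\Big].
\]
The boundary values are known from the lower strata, and $z^\phi$ attains them continuously by \eqref{surv}. By the interior estimates, $\phi\mapsto\Phi_M(\cdot,Dz^\phi)$ is a continuous compact map of $\{|\phi|\le M\}\subset L^2$ into itself. Schauder's theorem gives a solution $w=w_M$. It satisfies \eqref{wineq}, so Lemma \ref{small} gives $|w_M|\le C/\sqrt N\le\eps_0/2$. It remains to find bounds independent of $M$.

For an interior H\"older bound we use Caffarelli's argument \cite{Caf}. Let $\mathcal C_\varrho=[t,t+\varrho^2)\times B_\varrho$ lie in a fixed compact part of a stratum. Suppose that $\hat w=w-\xi_0$ satisfies $|\hat w|\le L\le\eps_0/2$ on $\mathcal C_\varrho$, for some constant $\xi_0$. For a unit vector $\zeta\in\R^N$, the function $\psi=4L^2-|\hat w+L\zeta|^2$ satisfies
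\[
0\le2L(L-\zeta\cdot\hat w)\le\psi\le2L(2L-|\hat w|-\zeta\cdot\hat w),
\]
and $(\partial_t+\cA)\psi\le C_N$ by \eqref{sub}. As $a$ is Lipschitz, $\cA$ can be written in divergence form. The weak Harnack inequality \cite{Tru} then gives
\[
\psi\ge\theta\bar\psi-C_N\varrho^2\quad\text{on }\mathcal C_{\varrho/4}.
\]
Here $\theta\in(0,1)$ is independent of $M$ and $\varrho$, and the bar denotes the average over $(t+\varrho^2/2,t+3\varrho^2/4)\times B_{\varrho/2}$. Let $\bar w$ be the average of $\hat w$. Optimizing in $\zeta$ at each point of $\mathcal C_{\varrho/4}$, we get
\[
2\big|\hat w-\tfrac\theta2\bar w\big|\le|\hat w|+|\hat w-\theta\bar w|\le(2-\theta)L+C_N\varrho^2/L .
\]
So, if $\varrho/L$ is small, the values of $w$ on $\mathcal C_{\varrho/4}$ lie in a ball of radius $(1-\theta/4)L$. Iteration gives a local H\"older bound independent of $M$.

Locally we have $|(\partial_t+\cA)w|\le C_N(1+|Dw|^2)$. On small cylinders $w$ is uniformly close to a constant $\xi_0$. The Gagliardo--Nirenberg inequality
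\[
\|Dw\|_{L^{2p}}^2\le C_{N,p}\|w-\xi_0\|_\infty\|D^2w\|_{L^p}+\text{lower order terms}
\]
therefore lets us absorb the quadratic term in the interior $L^p$ estimate. This gives local $W^{1,2}_p$ bounds independent of $M$.

Finally, let $\xi$ be the value of $w_M$ at a point of the parabolic boundary of a stratum. By \eqref{sub},
\[
|w_M(t,\mathbf x)-\xi|^2\le E\Big[|w_M(S,\mathbf X_S)-\xi|^2+C_N\int_t^S\sum_jr_j^{\alpha-2}ds\Big].
\]
By Lemma \ref{exit} and induction on $|I|$, the right side tends to $0$ as $(t,\mathbf x)$ approaches that point, uniformly in $M$. The family $(w_M)$ is thus equicontinuous on $[0,T]\times\overline\Omega^N$.

Along a subsequence, $w_M\to w$ uniformly, and the gradients converge locally uniformly in each stratum. Then $v=u+w$ solves \eqref{nash} in $W^{1,2}_{p,\rm loc}$. The lower order terms of \eqref{nash} are continuous, and locally H\"older in $\mathbf x$. The interior Schauder estimate shows that $v$ is $C^{1,2}$ on each stratum.
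\end{proof}

\end{document}
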